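\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\G{{\mathcal G}}
\newcommand\A{{\mathcal A}}
\newcommand\HH{{\mathcal H}}
\newcommand\SO{{\rm SO}}
\newcommand\Aut{{\rm Aut}}
\newcommand\maps{\colon}
\newcommand\direct{\int^{\oplus}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}

\title{\bf Irreducible Infinite-Dimensional Representations of 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A representation of a 2-group on a measurable category can be `indecomposable', `irretractable' or `irreducible'. Baez, Baratin, Freidel and Wise asked whether irretractable representations are always irreducible. We show that the answer depends on unitarity. When representations and intertwiners are unitary, all three notions coincide. This holds for weak representations of every measurable 2-group, skeletal or not, and we classify the irreducible ones. When non-unitary intertwiners are allowed, the answer is no, already for the Poincar\'e 2-group, although the representations given by orbits of characters remain irreducible. In both theories every retract is a 2-summand, which corrects the earlier classification of irretractable representations. We also prove that every measurable intertwiner is measurably strict.
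\end{abstract}

\section{Introduction}

A representation theory needs a notion of elementary building block. For unitary representations of a group there is little choice, since every closed invariant subspace is a direct summand. After categorification there are three natural ways for a representation $\rho'$ to be part of a representation $\rho$:

\begin{center}
{\small
\begin{tabular}{c|c|c} \hline
$\rho'$ is a & if & with no proper such parts, $\rho$ is \\ \hline
2-summand & $\rho\simeq\rho'\boxplus\rho''$ for some $\rho''$ & indecomposable \\
retract & some $\phi\maps\rho'\to\rho$ has a $\psi$ with $\psi\phi\cong 1$ & irretractable \\
subrepresentation & some $\phi\maps\rho'\to\rho$ is weakly monic & irreducible \\ \hline
\end{tabular}}
\end{center}

\noindent
Here $\phi$ is {\bf weakly monic} if $\phi\xi\cong\phi\xi'$ implies $\xi\cong\xi'$ for all intertwiners $\xi,\xi'\maps\tau\to\rho'$. `Proper' means equivalent neither to $\rho$ nor to the null representation, and in the last column $\rho$ is required to be non-null. Clearly irreducible implies irretractable, which implies indecomposable. Our goal is to decide when the converses hold.

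\subsection{Representations}

Representations of 2-groups on finite-dimensional 2-vector spaces were studied by Barrett and Mackaay \cite{BM} and Elgueta \cite{Elgueta}. The indecomposable ones are described by subgroups together with cohomological data. Versions of this description are due to Ostrik \cite{Ostrik} and to Rumynin and Wendland \cite{RW}, and in the unitary case to Bartlett \cite{Bartlett} and Bartsch \cite{Bartsch}. The word `irreducible' has several meanings in this literature, and is often just a synonym for `indecomposable'. We use it only in the sense of the table.

Lie 2-groups call for infinite-dimensional representations. Crane, Sheppeard and Yetter \cite{CS,CY,Yetter} let them act on the category $H^X$ of measurable fields of Hilbert spaces over a space $X$. Baez, Baratin, Freidel and Wise \cite{BBFW}, whose definitions appear in the table, developed this theory for a skeletal 2-group $(G,H,\rhd)$. A representation is then a $G$-space $X$ with an equivariant map to $H^*=\hom(H,\C^\times)$. They proved that it is indecomposable exactly when $X$ is a single orbit. They left open whether irretractable representations are irreducible.

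They also stated \cite[Sec.\ 4.6.1]{BBFW} that a representation is irretractable only if $X\to H^*$ is injective. This needs correcting. The composite intertwiner in their proof has the same measures as the identity, but its Hilbert space is an $L^2$ space over a fiber of $X\to H^*$, and so need not be one-dimensional. For example, if $G=\Z/2$ and $H=1$, any composite from a point to the free orbit and back has even or infinite dimension. So the point is not a retract of the free orbit.

\subsection{Irreducibility}

We shall see quickly that irretractable and indecomposable mean the same thing. Irreducibility lies deeper. An intertwiner between homogeneous spaces mixes restriction, induction, tensor products and direct integrals, and we must decide whether such a mixture can be injective on isomorphism classes.

In the unitary theory it is injective only when it is a finite multiple of an equivalence. We prove this version of Schur's lemma for an arbitrary crossed module $\partial\maps H\to G$ of second countable locally compact groups. No type I condition is needed, and $\partial H$ need not be closed. For the Poincar\'e 2-group, the resulting list of irreducibles is much longer than the list of mass shells. Even a single shell of positive mass carries two of them, and the intertwiners from one to the other are the half-integer spin representations of the rotation group.

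In the non-unitary theory something new happens. An intertwiner can record information in the rate at which its norms grow toward infinity in $G$. Using the divergence of geodesics in hyperbolic space, we build an intertwiner that forgets nothing, although its source and target are inequivalent orbits of the Lorentz group.

\subsection{Plan of the paper}

In Section \ref{reps} we fix definitions, state the main results, and show that intertwiners can be made strict. Section \ref{retraction} treats retracts and classifies the indecomposable representations. Section \ref{reduction} treats subrepresentations. Appendix \ref{tools} lists the standard results we use and proves three lemmas from analysis. Throughout, measurable spaces are standard Borel, Hilbert spaces are separable, `lcsc' means locally compact Hausdorff and second countable, and $\T$ is the circle group.

\section{Representations on measurable categories}\label{reps}

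\subsection{Representations, intertwiners and 2-intertwiners}

A {\bf measurable 2-group} $\G=(G,H,\rhd,\partial)$ will mean a crossed module of lcsc groups with $\rhd$ and $\partial$ Borel, hence continuous. We put $N=\overline{\partial H}$, a closed normal subgroup of $G$. We use left actions, so our $gx$ is the $x\lhd g^{-1}$ of \cite{BBFW}.

\begin{defn}
A {\bf unitary representation} of $\G$ is a Borel $G$-space $X$ on which $\partial H$ acts trivially, with Borel functions $c\maps G\times G\times X\to\T$ and $\chi\maps H\times X\to\T$, such that:
\begin{itemize}
\item $c$ is a normalized 2-cocycle, so that the arrows $(t,g,x)\maps x\to gx$ with $t\in\T$ form a groupoid $E$ under $(t',g',gx)(t,g,x)=(t't\,c(g',g,x),g'g,x)$;
\item $\lambda_x(h)=(\chi(h,x),\partial h,x)$ is a homomorphism in $h$, and $e\lambda_x(h)e^{-1}=\lambda_{gx}(g\rhd h)$ for every $e=(t,g,x)$.
\end{itemize}
\end{defn}

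These data describe a weak action on $H^X$. Elements of $G$ act by pullback, $c$ supplies the isomorphisms $\rho(g')\rho(g)\cong\rho(g'g)$, and $\chi$ represents the 2-morphisms. Since stabilizers are closed, $N$ acts trivially on $X$. The 2-sum $\boxplus$ is disjoint union. We call a representation {\bf transitive} if $X$ is a single orbit.

Given representations $\rho_1$ on $X$ and $\rho_2$ on $Y$, the space $W=Y\times X$ carries the data $(c_2/c_1,\chi_2/\chi_1)$. It therefore has its own groupoid and its own homomorphisms $\lambda_w$.

\begin{defn}
A {\bf unitary intertwiner} $\phi\maps\rho_1\to\rho_2$ consists of:
\begin{itemize}
\item a Borel family of finite measures $\mu_y$ on $X$ with $g_*\mu_y\sim\mu_{gy}$;
\item a Borel field of Hilbert spaces $\phi_w$ on $W$, nonzero almost everywhere;
\item operators $\Phi(t,g,w)=t\Phi^g_w\maps\phi_w\to\phi_{gw}$, jointly Borel in $(g,w)$.
\end{itemize}
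For each $g,g'\in G$ and $h\in H$ we require, for almost every $w$, that $\Phi^g_w$ be unitary and that
\begin{equation}\label{cocycle}
\Phi(e'e)=\Phi(e')\Phi(e),\qquad \Phi(\lambda_w(h))=1,
\end{equation}
where $e=(1,g,w)$ and $e'=(1,g',gw)$. `Almost every $w=(y,x)$' always means: for every $y$ and $\mu_y$-almost every $x$.
\end{defn}

We call this the {\bf unitary theory}. The {\bf non-unitary theory} is that of \cite{BBFW}. There $\G$ is skeletal, $c=1$, and $\C^\times$ replaces $\T$. For each $g$ the operators $\Phi^g_w$ need only be invertible, with norms essentially bounded in $w$, as required of 2-morphisms in \cite[Sec.\ 3.3.2]{BBFW}. The second equation in (\ref{cocycle}) then says that $x$ and $y$ have the same image in $H^*$.

In either theory an intertwiner has {\bf total spaces}
\[ \HH^\phi_y=\direct_X d\mu_y(x)\,\phi_{y,x}. \]
Each carries a projection-valued measure $P_y$ on $X$. Multiplying $\Phi^g$ by the square root of a Radon--Nikodym derivative gives operators $U(g,y)\maps\HH^\phi_y\to\HH^\phi_{gy}$. A {\bf 2-intertwiner} is a uniformly bounded Borel field of operators between total spaces commuting with $P$ and $U$. Thus $\phi\cong\psi$ exactly when their measures are equivalent for every $y$ and there is an almost everywhere equivariant Borel field $\phi_w\to\psi_w$ that is essentially bounded, with essentially bounded inverse.

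Direct sums of intertwiners are direct sums of total spaces. We write $k\phi$ for the sum of $k$ copies of $\phi$, where $k\le\infty$. We can also restrict $\phi$ to any invariant Borel subset of $W$ by cutting down its measures; this gives a direct summand. If $\xi\maps\tau\to\rho_1$ has measures $\nu_x$, the composite $\phi\xi$ has total spaces and measure classes
\begin{equation}\label{composite}
\direct_X d\mu_y(x)\,\phi_{y,x}\otimes\HH^\xi_x
\qquad\text{and}\qquad \int_X d\mu_y(x)\,\nu_x ,
\end{equation}
with the tensor product action of $G$. Composition is associative up to unitary isomorphism and distributes over direct sums.

\subsection{Main results}

A {\bf triple} $(S,\tilde S,\lambda)$ consists of a closed subgroup $S\subseteq G$ containing $\partial H$, an lcsc central extension $\T\to\tilde S\to S$, and a continuous homomorphism $\lambda\maps H\to\tilde S$ lifting $\partial$, such that $\tilde s\lambda(h)\tilde s^{-1}=\lambda(s\rhd h)$ whenever $\tilde s$ lies over $s$. Such data are a special case of Noohi's `butterflies' \cite{Noohi}. Two triples are {\bf conjugate} if for some $g\in G$ there is an isomorphism $\tilde S\to\tilde S'$ that fixes $\T$, covers conjugation by $g$, and sends $\lambda(h)$ to $\lambda'(g\rhd h)$.

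\begin{theo}[Unitary theory]\label{main1}
Let $\G$ be any measurable 2-group.
\begin{enumerate}
\item For a unitary representation, the properties irreducible, irretractable, indecomposable and transitive are equivalent.
\item Irreducible representations are classified up to equivalence by conjugacy classes of triples.
\item An intertwiner from a non-null representation to an irreducible one is weakly monic if and only if it is isomorphic to $k\epsilon$, with $\epsilon$ an equivalence and $1\le k<\infty$.
\end{enumerate}
\end{theo}

For skeletal $\G$, a triple amounts to a unitary character of $H$, a closed subgroup $S$ of its stabilizer, and a Borel cohomology class in $H^2(S,\T)$. The two representations on a mass shell mentioned above come from $H^2(\SO(3),\T)=\Z/2$.

\begin{theo}[Non-unitary theory]\label{main2}
Let $\G$ be a skeletal measurable 2-group.
\begin{enumerate}
\item The properties irretractable, indecomposable and transitive are equivalent.
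\item The representation given by a $G$-orbit in $H^*$ is irreducible.
\item If $G$ is compact, as for the Euclidean 2-group, every irretractable representation is irreducible.
\item The Poincar\'e 2-group has an irretractable representation that is not irreducible.
\end{enumerate}
\end{theo}

\subsection{Structure of intertwiners}

Call an intertwiner {\bf strict} if (\ref{cocycle}) holds for all $g,g',h$ and all $w$, and the unitarity or norm bound holds for all $w$ too. The question of which intertwiners can be made strict is raised in \cite[Sec.\ 4.3.2]{BBFW}. For a single quasi-invariant measure, results of this kind go back to Mackey and Ramsay \cite{Mackey,Ramsay}. The averaging argument below handles the whole family $\mu_y$ at once.

\begin{theo}[Strictness]\label{strict}
In either theory, every intertwiner is isomorphic to a strict one for which $\sup_w\|\Phi^g_w\|$ is locally bounded in $g$.
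\end{theo}

\begin{proof}
Let $C(g)$ be the largest of $1$ and the essential suprema of $\|\Phi^g_w\|$ and $\|\Phi^{g^{-1}}_w\|$. This function is symmetric and submultiplicative. The sets $\{C>t\}$ are projections of Borel subsets of $G\times Y$, so they are Haar measurable. By Steinhaus' theorem $C$ is locally bounded. Replacing $C$ by its upper semicontinuous envelope keeps these properties and makes it Borel. Choose a probability measure $m$ on $G$, equivalent to Haar measure, with $M^2=\int C^2dm<\infty$. In the unitary theory $C=M=1$.

Write $e_a=(1,a,w)$ and $T_w(b,a)=\Phi(e_be_a^{-1})\maps\phi_{aw}\to\phi_{bw}$. Let $W_0$ be the set of $w$ such that
\[ T_w(d,b)T_w(b,a)=T_w(d,a),\qquad \|T_w(b,a)\|\le C(ba^{-1}) \]
for almost all $(a,b,d)\in G^3$. By Fubini's theorem $W_0$ is Borel and conull. It is invariant, because
\[ T_{gw}(b,a)=c(b,g,w)\,c(a,g,w)^{-1}\,T_w(bg,ag). \]

For $w\in W_0$ the kernel $T_w$ defines a bounded idempotent on $\direct dm(a)\,\phi_{aw}$. Let $\phi'_w$ be its range, and let $\phi'_w=0$ off $W_0$. This is a Borel field. It consists of the $L^2$ sections with $s(b)=T_w(b,a)s(a)$ for almost all $(a,b)$, and these satisfy $\|s(b)\|\le MC(b)\|s\|$. Regard $s$ as a function on the arrows out of $w$ by setting $s(t,a,w)=ts(a)$. For $e\maps w\to gw$ define
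\[ (\Phi'(e)s)(e')=s(e'e). \]
Then $\Phi'$ is Borel and exactly multiplicative, and $\|\Phi'^g_w\|\le M^2C(g)$. In the unitary theory these operators and their inverses are contractions, hence unitary.

By Fubini's theorem again, for almost every $w$ the formula $(J_wv)(a)=\Phi^a_wv$ defines a map $\phi_w\to\phi'_w$ with inverse $s\mapsto\int dm(a)\,(\Phi^a_w)^{-1}s(a)$. Both have norm at most $M$. By (\ref{cocycle}), $J$ intertwines $\Phi^g$ with $\Phi'^g$ almost everywhere.

Finally, let $W_1$ be the set of $w$ with $\Phi'(\lambda_w(h))=1$ for almost all $h$. It is Borel and conull. A conull subgroup of $H$ is all of $H$, so on $W_1$ this equation holds for every $h$. Equivariance of $\lambda$ shows that $W_1$ is invariant. Set $\phi'_w=0$ off $W_1$.
\end{proof}

Identifying $\phi'_w$ with $\phi_w$ through $J_w$ on a conull Borel set shows that $\Phi$ itself has a strict representative. In the language of \cite{BBFW}, it is `measurably strict'. From now on all intertwiners are taken to be strict.

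\section{Retraction and decomposition}\label{retraction}

\begin{theo}[Retracts]\label{retracts}
In either theory, every retract is a 2-summand. The equivalences are the intertwiners supported on the graph of an equivariant Borel bijection and having one-dimensional fibers there.
\end{theo}

\begin{proof}
Let $\rho'$ and $\rho$ live on $X$ and $Y$. Let $\phi\maps\rho'\to\rho$ and $\psi\maps\rho\to\rho'$ have measures $\mu_y$ and $\nu_x$, and suppose $\psi\phi\cong1$. Restricting each $\nu_x$ to the invariant Borel set $\{y:\mu_y\ne0\}$ does not change $\psi\phi$. After this restriction
\[ \direct_Y d\nu_x(y)\,\psi_{x,y}\otimes\HH^\phi_y \]
is a one-dimensional direct integral of nonzero spaces. So $\nu_x$ is concentrated at one point $f(x)$, and $\psi_{x,f(x)}$ is a line. By (\ref{composite}), $\mu_{f(x)}\sim\delta_x$, so $f$ is injective. It is equivariant, and it is Borel because $f^{-1}(A)=\{x:\nu_x(A)>0\}$. Hence $f(X)$ is an invariant Borel set and defines a 2-summand of $\rho$.

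A line bundle on the graph of a bijection is an equivalence, with the dual bundle as inverse. So $\psi$ identifies this 2-summand with $\rho'$. If also $\phi\psi\cong1$, then no $\mu_y$ vanishes, and the same argument with the roles reversed shows that $f$ is onto.
\end{proof}

Every orbit is a Borel set and so defines a 2-summand. Equivalences preserve transitivity. It follows that irretractable, indecomposable and transitive are the same in both theories. This proves Theorem \ref{main2}(1).

\begin{theo}[Transitive representations]\label{classify}
Transitive unitary representations are classified up to equivalence by conjugacy classes of triples.
\end{theo}

\begin{proof}
Choose a Borel unit section of the line bundle defining an equivalence. Then $\Phi$ becomes a $\T$-valued function. Equation (\ref{cocycle}) says exactly that multiplication by this function is an isomorphism between the two groupoids $E$ preserving $\T$ and $\lambda$. So we must classify up to such isomorphisms, covering equivariant bijections.

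A point $x_0\in X$ gives a triple: its stabilizer, its automorphism group in $E$, and $\lambda_{x_0}$. Different points give conjugate triples.

Conversely, given a triple, let $X=G/S$ and choose a Borel section $\sigma\maps X\to G$. Take as arrows over $(g,x)$ the elements of $\tilde S$ over $\sigma(gx)^{-1}g\sigma(x)$, and put $\lambda_x(h)=\lambda(\sigma(x)^{-1}\rhd h)$. A Borel section of $\tilde S\to S$ expresses this groupoid by functions $c$ and $\chi$, so we get a representation with the given triple. Any representation with this triple is isomorphic to it, through $e\mapsto e_{gx}^{-1}\,e\,e_x$ with $e_x=(1,\sigma(x),x_0)$.
\end{proof}

\section{Reduction}\label{reduction}

\subsection{Test intertwiners}

For parallel intertwiners, write $\alpha\preceq\beta$ if $\alpha$ is isomorphic to a direct summand of $\infty\beta$. This relation is transitive and is preserved by composition. It forces the measures of $\alpha$ to be absolutely continuous with respect to those of $\beta$. By the Eilenberg swindle it is equivalent to $\alpha\oplus\infty\beta\cong\infty\beta$. So if $\phi$ is weakly monic,
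\begin{equation}\label{reflect}
\phi\alpha\preceq\phi\beta\quad\Longrightarrow\quad\alpha\preceq\beta .
\end{equation}
We need a supply of intertwiners on which to test this.

For a point $w$ of any representation, let $E^N_w$ be the group of arrows $(t,n,w)$ with $n\in N$. It is an lcsc central extension of $N$, in which $\T\lambda_w(H)$ is dense. Call two points $x'$ and $x$, of possibly different representations, {\bf matched} if for $w=(x',x)$ the group $E^N_w$ has a continuous character $\kappa_w$ that is the identity on $\T$ and trivial on $\lambda_w(H)$. By density $\kappa_w$ is unique. Equivalently, there is an isomorphism $E^N_{x'}\to E^N_x$ fixing $\T$ and carrying $\lambda_{x'}$ to $\lambda_x$, namely $(t,n)\mapsto(t\kappa_w(1,n),n)$. So matching is an equivalence relation.

If an intertwiner has a nonzero fiber at $w=(y,x)$, then $E^N_w$ acts continuously on this fiber, and a dense subgroup acts by scalars. Hence $y$ and $x$ are matched, and $E^N_w$ acts through $\kappa_w$. In the non-unitary theory $N=1$, and `matched' just means having the same image in $H^*$.

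\begin{lemma}\label{free}
Work in the unitary theory, or in the non-unitary theory with $G$ compact. Let $\tau$ be a representation on $G/N$, and let $\zeta,\zeta'\maps\tau\to\rho$. If their measures are equivalent and their fibers have the same dimension almost everywhere, then $\zeta\cong\zeta'$. If the measures of $\zeta$ are absolutely continuous with respect to those of $\zeta'$, then $\zeta\preceq\zeta'$.
\end{lemma}

\begin{proof}
Let $z_0$ be the identity coset. Choose a Borel field of unitaries $\zeta_{y,z_0}\to\zeta'_{y,z_0}$ wherever the dimensions agree, and transport it by $G$. This is well defined, since $E^N_w$ acts on both fibers by the same character. The result is unitary in the unitary theory. For compact $G$ it is bounded with bounded inverse, by Theorem \ref{strict}. For the second claim, apply the first to $\zeta\oplus\infty\zeta'$ and $\infty\zeta'$.
\end{proof}

Now let $\rho'$ be transitive, on $X=G/L$ with base point $x_0$. For a closed subgroup $K$ with $N\subseteq K\subseteq L$, let $\tau_K$ be the pullback of $\rho'$ along $q\maps G/K\to X$. On the graph of $q$ the functions $c$ and $\chi$ cancel. So a unitary representation $B$ of $K/N$ gives an intertwiner
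\[ [B]\maps\tau_K\to\rho' . \]
Its field is the bundle $G\times_KB$ on the graph of $q$, and its measure $\nu_x$ is a quasi-invariant measure on the homogeneous space $q^{-1}(x)$. Its total space at $x_0$ is the system of imprimitivity induced from $B$. Hence $[B]\preceq[B']$ only if $B$ is contained in $\infty B'$.

\begin{lemma}\label{local}
Let $\psi\maps\rho'\to\rho$ have finitely supported measures $\mu_y$, and let $\Omega=\{y:\mu_y\{x_0\}>0\}$. Let $\Omega_0\subseteq\Omega$ be a $K$-invariant Borel set such that, for every $y\in\Omega$, we have $l^{-1}y\in\Omega_0$ for almost all $l\in L$. If there is a $K$-equivariant Borel field of isometries $u_y\maps B\to\infty B'$ on $\Omega_0$, then $\psi[B]\preceq\psi[B']$.
\end{lemma}

\begin{proof}
The composite $\psi[B]$ has measures $\sum_x\mu_y\{x\}\nu_x$ and fibers $\psi_{y,q(z)}\otimes(G\times_KB)_z$. By hypothesis almost every $(y,z)$ has the form $(gy',gK)$ with $y'\in\Omega_0$. At such a point, $[g,b]\mapsto[g,u_{y'}b]$ is a well-defined isometry, and these isometries are $G$-equivariant. Their ranges have invariant orthogonal complements. Now tensor with $\psi_{y,q(z)}$.
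\end{proof}

\subsection{Unitary representations}

Together with Section \ref{retraction}, the next result proves Theorem \ref{main1}.

\begin{theo}[Schur's lemma for representations]\label{schur}
In the unitary theory, let $\rho$ be transitive and $\rho'$ non-null. Then $\phi\maps\rho'\to\rho$ is weakly monic if and only if $\phi\cong k\epsilon$ for an equivalence $\epsilon$ and some $1\le k<\infty$.
\end{theo}

\begin{proof}
Let $\phi$ be weakly monic, with measures $\mu_y$ on $X$ indexed by $y\in Y$. It is not null, since otherwise $\phi\,1\cong\phi\,0$. As $Y$ is transitive, no $\mu_y$ vanishes. Until Step 7 we assume that $X=G/L$ is transitive too.

\medskip\noindent{\bf Step 1: the measures $\mu_y$ have finite support.}
Suppose not. Let $\Gamma$ be the set of $g\in G$ such that $gx_0$ is matched with $x_0$. Conjugating by the arrow $e_g=(1,g,x_0)$, we see that $g\in\Gamma$ exactly when $E^N_{x_0}$ has an automorphism $\theta_g$ fixing $\T$ and sending $\lambda_{x_0}(h)$ to $\lambda_{x_0}(g\rhd h)$. Thus $\Gamma$ is a subgroup containing $L$. By Lemma \ref{gamma} it is lcsc in a topology making the inclusion into $G$ continuous. Let $m$ be a probability measure on $\Gamma$ equivalent to its Haar measure, and let $\bar m$ be the image of $m$ in $Z=G/N$.

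We build an intertwiner $\xi\maps\tau_N\to\rho'$ supported on
\[ D=\{(x,gz_0): g^{-1}x\in\Gamma x_0\}. \]
Its measures are $\sigma(x)_*\bar m$, where $\sigma\maps X\to G$ is a Borel section. They are equivariant because $L\subseteq\Gamma$, and they are equivalent to $\bar m$ when $x\in\Gamma x_0$. Its fibers are $\C$. On the slice $\Gamma x_0\times\{z_0\}$ the characters $\kappa_w$ exist. They are Borel in $w$, since the matching at $\gamma x_0$ is $u\mapsto\theta_\gamma(e_\gamma^{-1}ue_\gamma)$. Using a section of $G\to Z$, choose arrows $s_w$ from this slice to each $w\in D$, in a Borel way. Let an arrow $e\maps w\to w'$ act by the scalar $\kappa(s_{w'}^{-1}es_w)$. This satisfies (\ref{cocycle}).

Choose $y_0$ with $\phi_{y_0,x_0}\ne0$. Every $x$ with $\phi_{y_0,x}\ne0$ is matched with $y_0$, and hence with $x_0$. So $\mu_{y_0}$ is carried by $\Gamma x_0$. By Lemma \ref{random} there is a Borel set $A\subseteq X$ with
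\[ \mu_{y_0}(\gamma A)>0\ \text{ for almost all }\gamma,\qquad m\{\gamma:x_0\in\gamma A\}<1 . \]
Let $\xi_A$ be the restriction of $\xi$ to $\{(x,gz_0):x\in gA\}$. By (\ref{composite}), the measures of $\phi\xi$ and $\phi\xi_A$ at $y_0$ are equivalent to $\bar m$ and to $\mu_{y_0}(\gamma A)\,d\bar m(\gamma z_0)$, and so to each other. By equivariance the same holds at every $y$. Lemma \ref{free} gives $\phi\xi\preceq\phi\xi_A$. But at $x_0$ the measure of $\xi$ is not absolutely continuous with respect to that of $\xi_A$. This contradicts (\ref{reflect}).

\medskip
Write $F_y$ for the finite support of $\mu_y$. The pairs $(y,x)$ with $x\in F_y$ form finitely many $G$-orbits. Call $x\in F_y$ {\bf discrete} if the orbit of $y$ under the stabilizer $G_x$ is countable. Split $\phi=\phi_d\oplus\phi_c$ into the parts supported on the discrete pairs and on the others.

\medskip\noindent{\bf Step 2: $\phi_d$ is not null.}
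Suppose it is. Then $\Omega=\{y:x_0\in F_y\}$ is a finite union of $L$-orbits whose stabilizers are not open in $L$, and so are Haar null. By Fubini's theorem there is $g\in L$ such that, for one point $y$ in each orbit, $g$ moves $l^{-1}y$ for almost all $l\in L$. The same then holds for every $y\in\Omega$.

Let $K$ be the closure of $\langle g\rangle N$, and let $\Omega_0$ be the set of points of $\Omega$ not fixed by $K$. The group $K/N$ has a dense cyclic subgroup. Lemma \ref{fourier} gives representations $B$ and $B'$ of $K/N$, with $B$ not contained in $\infty B'$, and an equivariant field of isometries $B\to\infty B'$ on $\Omega_0$. By Lemma \ref{local}, $\phi[B]\preceq\phi[B']$. This contradicts (\ref{reflect}).

\medskip\noindent{\bf Step 3: $F_y$ has exactly one discrete point, and the fiber there is finite-dimensional.}
For each $x$, only countably many $y$ have $x$ as a discrete point of $F_y$. So $\phi_d$ has a transpose $\phi_d^\vee\maps\rho\to\rho'$. Its measure at $x$ has these $y$ as atoms, and its fibers are the duals $\phi_{y,x}^*$ with the contragredient action. Let $\omega$ be the restriction of $\phi_d^\vee\phi$ to the complement of the diagonal in $X\times X$.

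Take $K=N$ and $\alpha=[\C]$, with measures $\nu_x$, and put $\beta=\omega\alpha$. Then $\alpha$ is supported on the graph of $q$, while $\beta$ is supported off it. The measure of $\phi\alpha$ at $y$ is equivalent to $\sum_{x'\in F_y}\nu_{x'}$. The measure of $\phi\beta$ at $y$ dominates the term $\nu_{x'}$ whenever $F_y$ has a discrete point $x\neq x'$, since then $x'$ is an atom of the measure of $\omega$ at $x$. If $F_y$ had two discrete points, Lemma \ref{free} would give $\phi\alpha\preceq\phi\beta$, contradicting (\ref{reflect}).

So $F_y$ has just one discrete point $f(y)$, and the same reasoning gives $\phi_c\alpha\preceq\phi\beta$. Put $V_y=\phi_{y,f(y)}$. If $V_y$ were infinite-dimensional, Lemma \ref{free} would give $\phi_d\alpha\cong2\phi_d\alpha$, and hence
\[ \phi(\alpha\oplus\infty\beta)\cong\phi_d\alpha\oplus\infty\phi\beta\cong\phi(2\alpha\oplus\infty\beta). \]
Cancelling $\phi$ and comparing dimensions on the graph of $q$ gives a contradiction.

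We draw two consequences. The diagonal part of $\phi_d\phi_d^\vee$ has fibers $V_y\otimes V_y^*$, which contain the scalars as an invariant summand. So
\begin{equation}\label{unit}
1_\rho\preceq\phi_d\phi_d^\vee .
\end{equation}
Since now $\omega=\phi_d^\vee\phi_c$, this gives $\phi_c\preceq\phi\omega$. Next suppose $\phi_d[B]\preceq\phi_d[B']$, for any $K$. Then $\phi[B]\preceq\phi([B']\oplus\omega[B])$, so $[B]\preceq[B']\oplus\omega[B]$. Restricting to the graph of $q$ removes the last term. Therefore
\begin{equation}\label{vertical}
\phi_d[B]\preceq\phi_d[B']\quad\Longrightarrow\quad B\text{ is contained in }\infty B'.
\end{equation}

\medskip\noindent{\bf Step 4: $f\maps Y\to X$ is a bijection.}
The fiber $\Omega=f^{-1}(x_0)$ is a countable transitive $L$-set. Suppose it has more than one point. Take $K=L$ and $B=\C$, and let $B'$ be the orthogonal complement of the invariant vectors in $\ell^2(\Omega)$. The projections of the basis vectors $\delta_y$ to $B'$ are nonzero. After normalization they give an equivariant field of isometries $\C\to B'$. By Lemma \ref{local} and (\ref{vertical}), $B'$ has a nonzero invariant vector, which is false.

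\medskip\noindent{\bf Step 5: $\phi_d\cong k\epsilon$ for an equivalence $\epsilon$.}
Let $w=(f^{-1}(x_0),x_0)$ and $V=\phi_w$. Suppose that $\Phi^g_w$ is not a scalar for some $g\in L$, and let $K$ be the closure of $\langle g\rangle N$. Among the arrows $w\to w$ over $K$, those over $\langle g\rangle\partial H$ are dense, and they act by scalar multiples of powers of $\Phi^g_w$. So the arrows over $K$ act on the eigenspaces of $\Phi^g_w$ by distinct characters $\eta_1,\dots,\eta_r$, with $r\ge2$. For $i\ne j$ the ratio $\eta_i/\eta_j$ is a nontrivial character of $K/N$. Let $B'$ be the sum of these ratios.

Then $V\otimes B'$ contains every $\eta_i$, so $V$ embeds equivariantly in $V\otimes\infty B'$. Transporting this embedding over $G/K$ gives $\phi_d[\C]\preceq\phi_d[B']$, contradicting (\ref{vertical}). So all arrows $w\to w$ act by scalars. Hence $\phi_d$ is a sum of $k=\dim V$ copies of one line bundle $\epsilon$ on the graph of $f$.

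\medskip\noindent{\bf Step 6: $\phi_c$ is null.}
Composing with $\epsilon^{-1}$, we may assume $\rho=\rho'$ and $\phi=k1\oplus\phi_c$. Then
\[ \phi\phi_c\cong k\phi_c\oplus\phi_c^2\preceq\phi(1\oplus\phi_c^2), \]
so $\phi_c\preceq1\oplus\phi_c^2$. Write $y\to x$ if $x\in F_y\setminus\{y\}$. We have shown that every $y\to x$ factors as $y\to x'\to x$. So every point of the finite set $F_y\setminus\{y\}$ has a predecessor in that set. If the set is nonempty, it therefore contains a cycle $x_1\to x_2\to\cdots\to x_1$.

The points reachable from $x_2$ in a given number of steps form a finite $G_{x_2}$-invariant set. Hence $G_{x_2}x_1$ is finite. So $x_2$ is a second discrete point of $F_{x_1}$, contradicting Step 3.

\medskip\noindent{\bf Step 7: $X$ is transitive.}
For general $X$, let $\iota$ be the inclusion of one orbit. It has a left inverse, so $\phi\iota$ is weakly monic. Applying (\ref{unit}) to $\phi\iota$ gives an intertwiner $\psi$ with $1_\rho\preceq\phi\iota\psi$. Then $\phi\preceq\phi\iota\psi\phi$, so $1_{\rho'}\preceq\iota\psi\phi$. The measures of $\iota\psi\phi$ vanish at points outside the chosen orbit, so there are no such points.

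\medskip
For the converse, we must show that $k\xi\cong k\xi'$ implies $\xi\cong\xi'$ when the common target $X=G/L$ is transitive. The endomorphisms of $\xi\oplus\xi'$ form a von Neumann algebra, namely the commutant of $P_{x_0}$ and the operators $U(l,x_0)$, $l\in L$. So this is the classical cancellation law for projections \cite{KS}: if $k$ copies of $p$ are equivalent to $k$ copies of $p'$, then $p\sim p'$. (On the finite central part use the center-valued trace. A properly infinite projection is equivalent to $k$ copies of itself.)
\end{proof}

One might now hope that every unitary subrepresentation is a 2-summand. The hypothesis that $\rho$ is transitive cannot be dropped, however.

\begin{prop}
In the unitary theory, an irreducible subrepresentation of a decomposable representation need not be a 2-summand.
\end{prop}

\begin{proof}
Let $H=1$, and let $G$ be the direct sum of countably many copies of $\Z/2$. Let $\rho'$ be the trivial representation on a point. Let $\rho$ be the representation on $Y=(\widehat G\setminus\{1\})\times\{\pm1\}$ with $g(\eta,t)=(\eta,\eta(g)t)$ and $c=1$. As $Y$ has no fixed point, $\rho'$ is not a 2-summand. We show that the constant line bundle $\phi\maps\rho'\to\rho$ is weakly monic.

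An intertwiner $\xi\maps\tau\to\rho'$ is a single Hilbert space with projections $P(A)$ and unitaries $U(g)$. View it as a representation of the $C^*$-algebra freely generated by such elements. A character $\eta$ acts on this algebra by $U(g)\mapsto\eta(g)U(g)$, turning $\xi$ into an intertwiner $\xi_\eta$. If $\phi\xi\cong\phi\xi'$, then summing over a two-point orbit gives
\begin{equation}\label{twist}
\xi\oplus\xi_\eta\cong\xi'\oplus\xi'_\eta\qquad\text{for all }\eta\ne1 .
\end{equation}

Suppose $\xi\not\cong\xi'$. We use the comparison theorem \cite[Chap.\ 6]{KR}. After possibly exchanging $\xi$ and $\xi'$, it gives a nonzero central projection $z$ in the enveloping von Neumann algebra with this property: for every nonzero central $z'\le z$, the representation $z'\xi$ embeds in $z'\xi'$ but is not isomorphic to it. Then $z\xi$ is finite, because a properly infinite representation contains every separable one with the same central support. The translate $z_\eta$ has the same properties for $\xi_\eta$ and $\xi'_\eta$.

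If $zz_\eta\ne0$ for some $\eta\ne1$, then cutting (\ref{twist}) by $zz_\eta$ makes a finite representation isomorphic to a proper summand of itself. So the uncountably many $z_\eta$ are pairwise orthogonal. By separability some $z_\eta$ with $\eta\ne1$ kills $\xi\oplus\xi'$. Equivalently, $z$ kills $\xi_\eta\oplus\xi'_\eta$. Then (\ref{twist}) gives $z\xi\cong z\xi'$, a contradiction.
\end{proof}

\subsection{Non-unitary representations}

Suppose first that $G$ is compact. Then Lemma \ref{free} is available, and Steps 1--4 and 7 above apply unchanged, with $\Gamma$ the stabilizer of the character of $x_0$. They give an equivariant bijection $Y\to X$ over $H^*$. This proves Theorem \ref{main2}(3). Part (2) has a direct proof for any $G$.

\begin{theo}[Orbits of characters]
In the non-unitary theory, the representation $\rho$ on a $G$-orbit $Y\subseteq H^*$ is irreducible.
\end{theo}

\begin{proof}
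Let $\phi\maps\rho'\to\rho$ be weakly monic, where $\rho'$ is given by $f\maps X\to H^*$ and $X\ne\emptyset$. Composing $\phi$ with the inclusion of $X\setminus f^{-1}(Y)$ gives the null intertwiner. So this set is empty, and $f$ maps $X$ onto $Y$. Each $\mu_y$ is a nonzero measure on $f^{-1}(y)$. Put $V_x=\phi_{f(x),x}$.

Let $\tau$ be the representation on $X\times_YX$. Define $\xi\maps\tau\to\rho'$ to have, at $x$, the measure $\delta_x\otimes\mu_{f(x)}$ and the fiber $V_{x'}$ over $(x,x')$. Define $\xi'$ in the same way with the two factors exchanged. Both $\phi\xi$ and $\phi\xi'$ have measures $\mu_y\otimes\mu_y$. Their fibers over $(x,x')$ are $V_x\otimes V_{x'}$ and $V_{x'}\otimes V_x$, so they are unitarily isomorphic. Hence $\xi\cong\xi'$, and $\delta_x\otimes\mu_{f(x)}\sim\mu_{f(x)}\otimes\delta_x$. This forces $\mu_{f(x)}\sim\delta_x$ for every $x$, so $f$ is injective.
\end{proof}

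It remains to prove Theorem \ref{main2}(4). Let $G=\SO_0(3,1)$. Let $K\cong\SO(2)$ be the group of rotations about a spatial axis, let $s\in K$ be the half-turn, and let $S=\{1,s\}$. Consider the representations $\rho'$ on $G$ and $\rho$ on $G/S$, both with trivial $\chi$. By Section \ref{retraction} they are irretractable and inequivalent.

\begin{theo}[A reducible irretractable representation]\label{counter}
In the non-unitary theory of the Poincar\'e 2-group, $\rho'$ is a subrepresentation of $\rho$.
\end{theo}

\begin{proof}
The intertwiner $\phi$ will be a weighted direct integral over $K$. We choose the weights so that every endomorphism of a composite $\phi\zeta$ is diagonal over $K$ modulo a nilpotent ideal.

\medskip\noindent{\bf The intertwiner.}
Let $G$ act on hyperbolic 3-space, and let $o$ be the point fixed by $\SO(3)$. Fix a ray from $o$ perpendicular to the axis of $K$. For $k\ge1$ let $v_k$ be the point on it at distance $r_k=2^k$. Put
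\[ f_k(v)=\max(0,\,r_k/4-d(v,v_k)). \]
The functions $f_k(v)$ and $f_k(sv)$ all have disjoint supports. Let $D_1,D_2,\dots$ list the finite unions of half-open dyadic arcs of $K$, each infinitely often. For $a\in K$ define
\[ b_a(v)=\sum_k\big(1_{D_k}(a)f_k(v)+1_{D_k}(sa)f_k(sv)\big). \]
This function is 1-Lipschitz in $v$. It satisfies $b_{sa}(sv)=b_a(v)$, $b_a(o)=0$ and $b_a(v_k)=1_{D_k}(a)\,r_k/4$.

Let $t\in K\setminus S$ be the rotation through an angle $\vartheta$. By the hyperbolic law of cosines, the distance $\ell$ from $tv_k$ to $v_j$ or to $sv_j$ satisfies $\cosh\ell\ge(1-|\cos\vartheta|)\cosh r_k\cosh r_j$. So for each such $t$,
\begin{equation}\label{escape}
b_a(tv_k)=0\quad\text{for all }a\in K,\text{ once $k$ is large enough.}
\end{equation}

Define $\phi\maps\rho'\to\rho$ as follows. Its measure at $gS$ is the translate to $gK$ of normalized Haar measure on $K$. Its fiber at $(gS,ga)$ is $\C$, with the norm multiplied by $\exp b_a(g^{-1}o)$. This does not depend on the choice of $g$ in its coset. Each $\Phi^{g'}$ is the identity map of $\C$. Its norm is at most $\exp d(o,g'o)$, so $\phi$ is an intertwiner.

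\medskip\noindent{\bf Two families of norms.}
Suppose $\phi\xi\cong\phi\xi'$. Put $\zeta=\xi\oplus\xi'$, with total spaces $\HH_x$ and operators $U(g,x)$. Any $g$ is a product of at most $1+d(o,go)$ elements of the compact set $\{g':d(o,g'o)\le1\}$. So by Theorem \ref{strict} there is $M$ with
\begin{equation}\label{growth}
\|U(g,x)\|\le e^{M(1+d(o,go))}\qquad\text{for all }g,x .
\end{equation}
The total space of $\phi\zeta$ at the identity coset is $\mathcal L=\direct_K da\,\HH_a$. For $g\in G$, define equivalent Hilbert norms on $\mathcal L$ by
\[ |\psi|_g^2=\int_K da\,\|U(g,a)\psi_a\|^2,\qquad
\|\psi\|_g^2=\int_K da\,e^{2b_a(g^{-1}o)}\|U(g,a)\psi_a\|^2 . \]
We use the same symbols for the corresponding operator norms. The second norm is the one pulled back from the total space at $gS$. So every 2-intertwiner from $\phi\zeta$ to itself gives an element of the algebra
\[ \A=\{T\in B(\mathcal L): \|T\|_\A:=\textstyle\sup_g\|T\|_g<\infty\}. \]
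For a Borel set $D\subseteq K$, let $p_D\in\A$ be multiplication by $1_D$. It is an orthogonal projection for every one of these norms.

Choose $g_k$ with $g_k^{-1}o=v_k$. We need three estimates. First, (\ref{growth}) gives, for any operator $T$,
\begin{equation}\label{est1}
|T|_1\le e^{2M(1+r_k)}\,|T|_{g_k}.
\end{equation}
Second, the weight in $\|\cdot\|_{g_k}$ is $e^{r_k/4}$ on $D_k$ and $1$ elsewhere. So for $T\in\A$,
\begin{equation}\label{est2}
|p_{D_k}T(1-p_{D_k})|_{g_k}\le e^{-r_k/4}\,\|T\|_\A .
\end{equation}
Third, $K$ acts on $\mathcal L$ by $(R_t\psi)_{ta}=U(t,a)\psi_a$, and $|R_t\psi|_g=|\psi|_{gt}$. Put $T^t=R_t^{-1}TR_t$, so that $|T^t|_{g_k}=|T|_{g_kt^{-1}}$. For $T\in\A$ and $t\notin S$, (\ref{escape}) gives
\begin{equation}\label{est3}
|T^t|_{g_k}\le\|T\|_\A\qquad\text{for all large }k.
\end{equation}
The bounded Borel representation $R$ is unitary for an averaged inner product, so it is strongly continuous. Hence $T^t\to T$ strongly and boundedly as $t\to1$.

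\medskip\noindent{\bf A nilpotent ideal.}
Let $J\subseteq\A$ be the ideal generated by the operators $p_ITp_{I'}$, where $T\in\A$ and $I,I'$ are disjoint dyadic arcs. We claim that $J^n=0$ for $n>32M$.

Any element of $J^n$ is a sum of words $T_0u_1T_1\cdots u_nT_n$ with all letters in $\A$. Here $u_j=p_{I_j}u_jp_{I'_j}$, and $I_j\ne I'_j$ are cells of one common dyadic partition. A random union $D$ of cells contains $I_j$ and misses $I'_j$ with probability $1/4$. So we can fix a $D$ that does so for at least $n/4$ values of $j$. Keep these letters $u_j$, and replace every other letter $T$ of the word by $T^t$, where $t\notin S$. Call the result $Q_t$. For large $k$ with $D_k=D$, the estimates (\ref{est1})--(\ref{est3}) give
\[ |Q_t|_1\le\text{const}\cdot e^{(2M-n/16)r_k}, \]
with a constant independent of $k$. There are infinitely many such $k$, so $Q_t=0$. As $t\to1$, $Q_t$ tends strongly to the original word, which therefore vanishes. This proves the claim.

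Let $\bar J$ be the weak operator closure of $J$. Multiplication is separately weakly continuous, so $\bar J^n=0$ and $\A\bar J\subseteq\bar J$.

\medskip\noindent{\bf Recovering the isomorphism.}
The isomorphism $\phi\xi\cong\phi\xi'$ and its inverse together give an involution $T\in\A$. It exchanges the summands of $\mathcal L$ coming from $\xi$ and $\xi'$, and it commutes with the projection-valued measure. Put $T_i=\sum_Ip_ITp_I$, summed over the cells of the $i$th dyadic partition. Then $\|T_i\|_\A\le\|T\|_\A$ and $T-T_i\in J$.

Let $\Delta$ be a weak cluster point of the $T_i$. It lies in $\A$, exchanges the two summands, and commutes with the projection-valued measure. It also commutes with every $p_I$, so it is decomposable: $\Delta=\direct da\,\Delta_a$. Finally,
\[ \Delta=T\big(1-T(T-\Delta)\big), \]
and $T(T-\Delta)\in\A\cap\bar J$ is nilpotent. So $\Delta$ is invertible in $\A$.

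For almost every $a$, then, $\Delta_a$ restricts to an isomorphism $\HH^\xi_a\to\HH^{\xi'}_a$ commuting with $P_a$. The scalar weights cancel in the norm of a decomposable operator. So for almost every $a$ the operators
\[ U(g,a)\,\Delta_a^{\pm1}\,U(g,a)^{-1} \]
are bounded by $\|\Delta^{\pm1}\|_\A$ for all $g$ in a fixed countable dense subset of $G$. By (\ref{growth}) they are then uniformly bounded for all $g\in G$. Fix one such $a$. As $G$ acts freely and transitively on itself, these operators define an invertible 2-intertwiner from $\xi$ to $\xi'$. So $\phi$ is weakly monic.
\end{proof}

\section{Conclusion}

In the unitary theory the three candidates for an elementary representation agree, and Theorem \ref{main1} lists these representations for every measurable 2-group. In the non-unitary theory Theorem \ref{counter} shows that irreducibility is strictly stronger than the other two.

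That example depends on the uniform bound in the definition of a 2-morphism. Without this bound Lemma \ref{free} would hold for every $G$, and Step 1 would show that our $\phi$ is not weakly monic. With it, irreducibility is sensitive to the large-scale geometry of $G$. We have not classified the non-unitary irreducibles for noncompact $G$. By Theorem \ref{main2} they are all transitive and include the orbits in $H^*$.

\appendix

\section{Tools from measure theory}\label{tools}

\subsection{Standard results}

We use the following facts without further comment.
\begin{itemize}
\item Borel homomorphisms between Polish groups are continuous, and injective Borel maps have Borel image \cite{Kechris}. The first fact applies to $G\to\Aut(H)$, where $\Aut$ carries the topology of locally uniform convergence of automorphisms and their inverses.
\item A Borel action of an lcsc group has Borel orbits and closed stabilizers. Homogeneous spaces have Borel sections and a unique invariant measure class. A Borel $\T$-valued 2-cocycle on an lcsc group defines an lcsc central extension \cite{Varadarajan}.
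\item The operators intertwining two systems of imprimitivity on $L/K$ induced from $K$ are exactly those induced from $K$-intertwiners \cite{Mackey,Varadarajan}.
\item If $A$ has positive Haar measure, then $AA^{-1}$ is a neighborhood of $1$ (Steinhaus). A locally compact group with a dense cyclic subgroup is compact abelian or isomorphic to $\Z$ (Weil). See \cite{HR}.
\item An operator on a direct integral that commutes with the multiplication operators is decomposable \cite{Dixmier}.
\item Radon--Nikodym derivatives of Borel families of measures can be chosen jointly Borel, by martingale convergence along finite partitions. Applied to the matrix coefficients of $P$ and $U$, this recovers jointly Borel fields $\phi_w$ and $\Phi^g_w$ from total spaces such as (\ref{composite}).
\end{itemize}

\subsection{Three lemmas}

The first lemma supplies the measure for Step 1. It is what lets us avoid assuming that $\partial H$ is closed.

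\begin{lemma}\label{gamma}
Let $\pi\maps\tilde N\to N$ be an lcsc central extension by $\T$, and let $\lambda\maps H\to\tilde N$ be a continuous homomorphism lifting $\partial$. Let $\Gamma$ be the group of $g\in G$ for which some $\theta_g\in\Aut(\tilde N)$ fixes $\T$ and satisfies $\theta_g\lambda(h)=\lambda(g\rhd h)$. Then $\Gamma$ is lcsc in the topology induced by $g\mapsto(g,\theta_g)\in G\times\Aut(\tilde N)$.
\end{lemma}

\begin{proof}
Since $\T\lambda(H)$ is dense, $\theta_g$ is unique, is multiplicative in $g$, and covers conjugation by $g$. So $\Gamma$ is a second countable Hausdorff group. Choose compact neighborhoods $O\subseteq{\rm int}\,O'$ of $1\in\tilde N$ such that $O'\cap\T$ contains no nontrivial subgroup. Choose a compact symmetric neighborhood $O''$ of $1\in G$. Then
\[ \mathcal K=\{g\in\Gamma\cap O'':\theta_g^{\pm1}(O)\subseteq O'\} \]
is a symmetric neighborhood of $1$ in $\Gamma$. We show that it is compact.

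Let $g_i\in\mathcal K$, and let $u_i\to1$ in $\tilde N$. For each integer $j$, the element $\theta_{g_i}(u_i)^j$ eventually lies in $O'$. Moreover $\pi\theta_{g_i}(u_i)=g_i\pi(u_i)g_i^{-1}\to1$. So any cluster point of $\theta_{g_i}(u_i)$ generates a subgroup of $O'\cap\T$, and must equal $1$. Thus the homomorphisms $\theta_g$ with $g\in\mathcal K$ are equicontinuous.

Any sequence in $\mathcal K$ has a subsequence $g_i$ converging in $G$ to some $g$. The maps $\theta_{g_i}^{\pm1}$ then converge pointwise on $\T\lambda(H)$. By equicontinuity they converge locally uniformly, to mutually inverse automorphisms. Hence $g\in\mathcal K$, and $g_i\to g$ in $\Gamma$.
\end{proof}

\begin{lemma}\label{random}
Let $\Gamma$ be an lcsc group with a probability measure $m$, acting in a Borel way on $X$. Let $x_0\in X$, and let $\mu$ be a finite measure on $X$ that is not carried by a finite set. Then some Borel set $A\subseteq X$ has $\mu(\gamma A)>0$ for $m$-almost all $\gamma$, while $m\{\gamma:x_0\in\gamma A\}<1$.
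\end{lemma}

\begin{proof}
Take a refining sequence of finite Borel partitions of $X$ that separates points. Let $n_i(\gamma)$ count the cells $I$ of the $i$th partition with $\mu(\gamma I)>0$. Then $n_i(\gamma)\to\infty$ for each $\gamma$. Form a random set $A$ by including each cell independently with probability $\varepsilon$. The expected value of
\[ m\{\gamma:x_0\in\gamma A\}+m\{\gamma:\mu(\gamma A)=0\} \]
is $\varepsilon+\int(1-\varepsilon)^{n_i(\gamma)}dm(\gamma)$, which is less than $2\varepsilon$ for large $i$. So this sum is less than $2\varepsilon$ for some set $A_\varepsilon$. Take the union of the $A_\varepsilon$ over $\varepsilon=2^{-j}$ with $j\ge3$.
\end{proof}

\begin{lemma}\label{fourier}
Let $K$ be $\Z$ or a compact metrizable abelian group, and let $\Omega$ be a Borel $K$-space without fixed points. Then there are unitary representations $B,B'$ of $K$, with $B$ not contained in $\infty B'$, and a Borel field of isometries $u_y\maps B\to\infty B'$ on $\Omega$ with $u_{ky}=k\,u_y\,k^{-1}$.
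\end{lemma}

\begin{proof}
Define $I\subseteq\widehat K$ to be $\{1\}$ if $K$ is compact, and a quarter of the circle if $K=\Z$. In both cases $I$ has positive Haar measure and contains no coset of a nontrivial subgroup. Let $B=L^2(K)$. Let $B'$ be the subspace of functions whose Fourier transform vanishes on $I$, and let $p$ be the projection onto it. Then $B$ is not contained in $\infty B'$.

Let $A_1,A_2,\dots$ be a countable algebra generating the Borel sets of $\Omega$. Let $M_j(y)$ be multiplication by $k\mapsto1_{A_j}(k^{-1}y)$ on $L^2(K)$. The operators
\[ T_y=\big(2^{-j}pM_j(y)\big)_{j\ge1}\maps B\to\infty B' \]
form an equivariant Borel field. We claim that each is injective.

Suppose $T_yv=0$. By a monotone class argument, $p(Fv)=0$ for every bounded Borel function $F$ of $k^{-1}y$. In particular this holds when $F$ is a character trivial on the stabilizer of $y$. Since $y$ is not fixed, there is a nontrivial such character $\eta$. Using its powers, we find that $\hat v$ is supported on $\bigcap_{n\in\Z}\eta^nI$, which is empty. So $v=0$. Let $u_y$ be the isometry in the polar decomposition of $T_y$.
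\end{proof}

\end{document}
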